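\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}[theorem]{Strategy}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Breaker's three-round win in the percolation game]
{A short proof of Breaker's three-round win \\ in the Maker-Breaker percolation game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dvo\v{r}\'ak, Mond and Souza proved that Breaker needs only three rounds to win the $(m,2m-s)$ Maker-Breaker percolation game on $\ZZ^2$ when $m\ge 29$ and $0\le s\le (m-22)/14$.
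We give a short, self-contained proof in which a single potential function replaces their auxiliary game, their box-components and their case analysis.
The proof covers the wider range $0\le s\le (m-22)/12$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background}

Let $m$ and $b$ be positive integers.
In the \emph{$(m,b)$ Maker-Breaker percolation game} on $\ZZ^2$, or \emph{$(m,b)$-game} for short, two players compete for the edges of the square lattice.
A \emph{round} consists of Maker taking $m$ unclaimed edges and then Breaker taking $b$ unclaimed edges.
Breaker wins as soon as deleting his edges leaves the origin in a finite component, and Maker wins if this moment never comes.

The game is due to Day and Falgas-Ravry~\cite{DF1,DF2}, who showed that it is won by Maker when $m\ge 2b$ and by Breaker when $b\ge 2m$.
The factor $2$ has a geometric source: a connected graph with $k$ edges in $\ZZ^2$ can have as many as $2k+4$ boundary edges.
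They asked whether the winner changes at some critical value $\rho^*$ of the ratio $b/m$.
Dvo\v{r}\'ak, Mond and Souza ruled out $\rho^*=2$ with the following result.

\begin{theorem}[{\cite[Theorem 1.2]{DMS1}}]
\label{thm:dms}
If $m\ge 29$, $0\le s\le \frac{m-22}{14}$ and $b\ge 2m-s$, then Breaker can win the $(m,b)$-game on $\ZZ^2$ in at most three rounds.
\end{theorem}

We know of no other proof of Theorem~\ref{thm:dms}.
The same authors later gave strategies for Breaker based on potentials of Erd\H{o}s--Selfridge type~\cite{DMS2}, but on $\ZZ^2$ these require $b$ to be exponential in $m$.

\subsection{Our results}

The purpose of this paper is to give a simple proof of Theorem~\ref{thm:dms}.
At no extra cost, it yields a slightly stronger statement.

\begin{theorem}
\label{thm:main}
If $0\le s\le \frac{m-22}{12}$ and $b\ge 2m-s$, then Breaker can win the $(m,b)$-game on $\ZZ^2$ in at most three rounds.
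\end{theorem}

Thus the upper bound on $\rho^*$, should this ratio exist, drops from $27/14$ to $23/12$.

\subsection{Tools and strategy}

We keep the geometric plan of~\cite{DMS1}.
Breaker encloses the origin in a rectangle, except for a short gate in a long side.
When Maker comes out, he encloses her in a second rectangle, and leaves the next gate in a corner between the two.
She must then advance alongside walls that he has already built.

What we change is the way the rectangles are found and their cost is counted.
In~\cite{DMS1}, Maker's edges are grouped into box-components, a perimeter inequality is proved for these, and the problem is transferred to an auxiliary game in which Maker can save up moves.
The number of edges she spends in each round is then tracked, and the last round splits into cases according to whether she gets past the walls.

Here Breaker plays the original game and grows one region around the origin, a strip at a time.
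A potential function bounds the number of edges he needs in order to win at once, and each strip added against a wall lowers this potential.
If the region reaches the end of a wall, the potential is already at most $b$.
So we never have to describe what Maker does beyond the walls, or how her edges are divided between the rectangles.

Our potential has its roots in earlier work.
The charge of two per edge of Maker comes from the bound $2k+4$ of Day and Falgas-Ravry~\cite[Lemma 2.3]{DF1}.
The slack in that bound measures Breaker's progress in the $(m,2m)$-game in~\cite[Section 4]{DMS1}, and our loose edges do the job of the imaginary edges of~\cite[Section 3]{DMS1}.
Moving fronts are combined with a different potential in the work of Feldheim and Hod~\cite{FH} on the firefighter problem.
No result from these papers is used in the proof.

\subsection{Organisation}

Section~\ref{sec:prelim} introduces the potential and its two basic properties.
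Section~\ref{sec:ratio} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:open} raises two questions.

\section{Preliminaries}
\label{sec:prelim}

We work in the dual picture.
Each vertex of $\ZZ^2$ is drawn as a unit square, called a \emph{cell}, and each edge is drawn as the unit segment separating its two cells.
A \emph{region} is a finite set $S$ of cells that contains the origin.
Its \emph{boundary} consists of the edges with exactly one cell in $S$.
If Breaker owns the whole boundary of some region, then he has won.

\begin{definition}
Fix a position of the game and a region $S$.
An \emph{exit} of $S$ is a boundary edge that Breaker does not own, so it is either unclaimed or Maker's.
An edge of Maker, anywhere on the board, is \emph{loose} if at least one of its cells lies outside $S$.
The \emph{potential} of $S$ is
\[
  \Phi(S)=\#\{\text{exits}\}+2\cdot\#\{\text{loose edges}\}.
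\]
\end{definition}

\begin{definition}
A \emph{front} of $S$ is a straight segment made of $k\ge1$ exits, all having their cell in $S$ on the same side.
To \emph{push} the front is to add to $S$ the strip of $k$ cells on the other side.
The boundary of this strip consists of the front, the $k$ edges opposite to it, and two \emph{end edges}.
The push is \emph{cheap} if Breaker owns at least one of the end edges.
\end{definition}

A push is only bookkeeping: it changes the region, and no edge is claimed.

\subsection{Useful lemmas}

\begin{lemma}
\label{lem:push}
Pushing a front that contains an edge of Maker lowers the number of loose edges.
It raises the number of exits by at most two, and by at most one if it is cheap.
In particular, such a push does not raise $\Phi$, and it lowers $\Phi$ by at least one if it is cheap.
\end{lemma}

\begin{proof}
Maker's edge in the front stops being loose, and no edge becomes loose.
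The $k$ edges of the front stop being exits.
Every new exit is one of the $k$ opposite edges, or an end edge not owned by Breaker.
\end{proof}

\begin{lemma}
\label{lem:finish}
If it is Breaker's turn and some region $S$ has $\Phi(S)\le b$, then he can win in this turn.
\end{lemma}

\begin{proof}
While Maker owns an exit, push that exit as a front of length one.
By Lemma~\ref{lem:push}, this process stops, and the final region has potential at most $b$.
It therefore has at most $b$ exits, all unclaimed, and Breaker takes them.
\end{proof}

\section{Winning below the perimetric ratio}
\label{sec:ratio}

Let $m$, $b$ and $s$ be as in Theorem~\ref{thm:main}.
Replacing $s$ by $\lfloor s\rfloor$, we may assume that $s$ is an integer.
Since $m\ge 12s+22$, we have
\begin{equation}
\label{eq:b}
  2m-b\le s \qquad\text{and}\qquad b\ge 23s+44.
\end{equation}

\begin{strategy}
\label{str}
Breaker keeps a region $S$ from round to round.
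Initially $S$ consists of the origin alone.
On his turn in round $i$ he proceeds as follows.
\begin{enumerate}
\item[(1)] While $\Phi(S)>b$ and Maker owns an exit, he pushes the maximal front containing one such exit.
\item[(2)] If now $\Phi(S)\le b$, he wins by Lemma~\ref{lem:finish}.
If not, then all exits are unclaimed, and if there are at most $b$ of them, he wins by taking them all.
\item[(3)] Otherwise there are $b+g_i$ exits for some $g_i\ge1$.
He takes $b$ of them, leaving a straight segment $G_i$ of length $g_i$, called the \emph{gate}.
\end{enumerate}
The positions of $G_1$ and $G_2$ are specified in the proof below and shown in Figure~\ref{fig}.
\end{strategy}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3,
  wall/.style={red!75!black, ultra thick},
  way/.style={black, very thick, densely dotted},
  every node/.style={font=\footnotesize}]
\begin{scope}
  \fill[cyan!15] (0,-4) rectangle (13,0);
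  \draw[wall] (4,0)--(0,0)--(0,-4)--(13,-4)--(13,0)--(6,0);
  \draw[way] (4,0)--(6,0);
  \node at (6.5,-2) {$A$};
  \node[above] at (5,0) {$G_1$};
  \node[above] at (1.7,0) {$L$};
  \node[above] at (9.7,0) {$R$};
\end{scope}
\begin{scope}[xshift=16cm]
  \fill[cyan!15] (0,-4) rectangle (13,0);
  \fill[cyan!15] (3,0) rectangle (7,9);
  \draw[wall] (4,0)--(0,0)--(0,-4)--(13,-4)--(13,0)--(6,0);
  \draw[wall] (3,0)--(3,9)--(7,9)--(7,2.5);
  \draw[way] (7,0)--(7,2.5);
  \node at (6.5,-2) {$A$};
  \node at (5,4.5) {$B$};
  \node[right] at (7,1.3) {$G_2$};
  \node[right] at (7,6) {$U$};
\end{scope}
\begin{scope}[xshift=32cm]
  \fill[cyan!15] (0,-4) rectangle (13,0);
  \fill[cyan!15] (3,0) rectangle (7,9);
  \fill[cyan!15] (7,0) rectangle (10,4.5);
  \fill[gray!35] (10,0) rectangle (10.8,4.5);
  \draw[wall] (4,0)--(0,0)--(0,-4)--(13,-4)--(13,0)--(6,0);
  \draw[wall] (3,0)--(3,9)--(7,9)--(7,2.5);
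  \draw[way] (7,4.5)--(10,4.5)--(10,0);
  \draw[->] (11.1,2.25)--(12.6,2.25);
  \node at (6.5,-2) {$A$};
  \node at (5,4.5) {$B$};
  \node at (8.5,2.2) {$C$};
\end{scope}
\end{tikzpicture}
\caption{The region after the first round, after the second round, and during the third (not to scale).
Breaker's edges are solid and the exits are dotted.
Adding the grey strip is a cheap push, as its lower end edge lies in $R$.}
\label{fig}
\end{figure}

Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}
Breaker can place the gates $G_1$ and $G_2$ so that Strategy~\ref{str} wins no later than in the third round.
\end{proposition}

\begin{proof}
Let $t$ be the number of cheap pushes made so far in the game.
The potential starts at $4$.
A turn of Maker raises it by at most $2m$, and Step~(3) lowers it by $b$.
Hence, by Lemma~\ref{lem:push} and~\eqref{eq:b}, throughout Step~(1) of round $i$ we have
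\[
  \Phi(S)\le 4+2mi-b(i-1)-t\le b+(is+4)-t.
\]
Step~(1) makes a push only when $\Phi(S)>b$, and $\Phi(S)$ is at least the number of exits.
Therefore
\begin{equation}
\label{eq:key}
  t<is+4 \ \text{ before each push in Step (1) of round $i$},
  \qquad\text{and}\qquad g_i\le is+4.
\end{equation}
We may assume that Step~(3) is reached in each of the first two rounds, as otherwise Breaker has already won.

\subsection*{First Round}

Breaker owns no edges yet, so during Step~(1) the region remains a rectangle, whose four sides are the maximal fronts.
Let $A$ be the final rectangle.
Its perimeter is $b+g_1$, so after rotating the board we may assume that its top side has length $a\ge (b+g_1)/4$.
By~\eqref{eq:b} and~\eqref{eq:key},
\[
  a-g_1\ge\frac{b-3g_1}{4}\ge\frac{(23s+44)-3(s+4)}{4}=(2s+4)+(3s+4).
\]
Breaker places $G_1$ in the top side of $A$ so that the rest of this side consists of a wall $L$ of at least $2s+4$ of his edges on the left, and a wall $R$ of at least $3s+4$ of his edges on the right.

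\subsection*{Second Round}

We claim that during Step~(1) we have $S=A\cup B$, where $B$ is a rectangle above $A$ whose base contains $G_1$ and lies in the top side of $A$, and that the exits form exactly the left, top and right sides of $B$.
This holds at the start, with $B$ being $G_1$ viewed as a rectangle of height zero.
An upward push preserves it.
A sideways push extends the base of $B$ by one edge.
As long as this edge lies in $L$ or $R$, the push is cheap and preserves the claim.
By~\eqref{eq:key}, fewer than $2s+4$ cheap pushes precede any push in this round, so neither wall has been used up when the push is made.
The claim follows by induction, and there are at most $2s+4$ sideways pushes.

Let the final rectangle $B$ have width $w$ and height $h$.
Then $w\le g_1+2s+4\le 3s+8$, and counting exits gives $w+2h=b+g_2$.
Hence
\[
  h-g_2=\frac{b-w-g_2}{2}\ge\frac{(23s+44)-(3s+8)-(2s+4)}{2}\ge 3s+4.
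\]
Breaker lets $G_2$ consist of the lowest $g_2$ edges of the right side of $B$.
The rest of this side is a wall $U$ of at least $3s+4$ of his edges.

\subsection*{Third Round}

We claim that during Step~(1) we have $S=A\cup B\cup C$, where $C$ is a rectangle to the right of $B$ whose base lies in $R$ and whose left side contains $G_2$ and lies in $G_2\cup U$, and that the exits form exactly the top and right sides of $C$.
This holds at the start, with $C$ being $G_2$ viewed as a rectangle of width zero.
A push extends either the base or the left side of $C$ by one edge.
As long as this edge lies in $R$ or $U$, the push is cheap and preserves the claim.
Each edge of $R$ or $U$ used so far, in this round or the previous one, accounts for a different cheap push.
By~\eqref{eq:key}, fewer than $3s+4$ such edges have been used before any push, so again neither wall has been used up.
The claim follows by induction, and every push in this round is cheap.

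There are thus at most $3s+4$ pushes, and by Lemma~\ref{lem:push} each raises the number of exits by at most one.
So Step~(1) ends with at most
\[
  g_2+3s+4\le 5s+8\le b
\]
exits, and Breaker wins in Step~(2).
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{description}
\item[The best ratio for three rounds]
Suppose that $b\le 2m$, and let Maker open with a horizontal path of $m$ edges from the origin.
Breaker misses one of the $2m+2$ vertical rays leaving this path, and Maker takes its first $m$ edges.
Her graph is now connected and meets $m+1$ rows and $m+1$ columns.
So $4m+4$ edge-disjoint rays leave it, and Breaker must cut all of them.
Hence he cannot win in two rounds, in line with a remark in~\cite{DMS1}, and a win in three rounds requires $b>4m/3$.
Where between $4/3$ and $23/12$ is the least asymptotic ratio that allows him to win in three rounds?

\item[Longer games]
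Lemmas~\ref{lem:push} and~\ref{lem:finish} hold in any position, and in the $(m,2m-s)$-game Breaker wins once he has made $is+4$ cheap pushes by round $i$.
Can he reach a smaller ratio by placing further gates and collecting cheap pushes over many rounds?
\end{description}

\end{document}
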